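\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{th35}{Theorem 3.5}
\newtheorem*{th36}{Theorem 3.6}
\numberwithin{equation}{theorem}

\journal{}

\begin{document}

\begin{frontmatter}

\title{On the Exponent of the Schur Multiplier in Class 5: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schur's exponent problem asks when the exponent of a finite group $G$ annihilates $H_2(G,\mathbb{Z})$. Antony, Komma and Thomas showed that it does when $G$ is a $p$-group of nilpotency class 5 and $p$ is odd. We give a short proof which treats all odd primes at once and does not need $G$ to be finite. It replaces the long commutator expansions of earlier proofs by a trace on an integral group ring.
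\end{abstract}

\begin{keyword}
Schur multiplier \sep exterior square \sep power map \sep augmentation ideal
\MSC[2020] 20C05 \sep 20D15 \sep 20F14 \sep 20F18 \sep 20J05
\end{keyword}

\end{frontmatter}

\section{Introduction}

For a group $G$, write $M(G)=H_2(G,\mathbb{Z})$ for its Schur multiplier. An old question, named after I. Schur, asks whether a finite group must satisfy
\begin{equation}\label{E1}
\tag{1} \exp(M(G))\mid \exp(G).
\end{equation}

Passing to Sylow subgroups reduces the question to $p$-groups. The answer is positive for groups of class 2, by M. R. Jones \cite{J}, and for powerful $p$-groups, by A. Lubotzky and A. Mann \cite{LM}. It is negative in general. A. J. Bayes, J. Kautsky and J. W. Wamsley \cite{BKW} found a counterexample of exponent 4 and class 4, and M. Vaughan-Lee \cite{VL1} found counterexamples of exponents 5 and 9, both of class 9. In \cite{AKT1}, A. E. Antony, P. Komma and V. Z. Thomas established \eqref{E1} for $p$-groups of class 5 with $p$ odd. They expand powers in the exterior square $G\wedge G$ up to weight 6, and then make separate calculations for $p=3$ and $p=5$. Our aim is a simpler proof of their theorem.

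The shortest earlier proof that we know is by the same authors \cite[Corollary 2.6]{AKT3}. For $p\geq 5$ it rests on their theorem for groups of class at most $p$ \cite[Theorem 3.11]{AKT2}. For $p=3$ it also uses the explicit collection formula in class 5, a bound for $N\wedge G$ with $N$ powerful, and the known case of exponent 3. Larger classes have since been reached. Vaughan-Lee \cite{VL2}, with the help of machine computation, obtains \eqref{E1} up to class 8 for $p=3,5$ and up to class 12 for $p=7$. Z. Xing and S. Zheng \cite{XZ} obtain it up to class $2p-2$. Their induction starts from the work of Antony, Komma and Thomas, and their range omits $3$-groups of class 5. We use none of these results.

Section 2 contains three elementary lemmas and quotes the Hall--Petresco formula. Section 3 contains the two theorems below. In \cite[Theorem 3.9]{AKT2}, the exponent of the commutator subgroup of a $p$-group of class $p+1$ is bounded by that of its central quotient. We prove such a bound in class 6 for every odd exponent.

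\begin{th35}
Let $q\geq 3$ be odd, and let $H$ be a nilpotent group of class at most $6$ in which every $q$-th power is central. Then $\exp(\gamma_2(H))\mid q$.
\end{th35}

To prove it, we extend $x\mapsto x^q$ linearly to the group ring $\mathbb{Z}H$. The result is a trace, and comparing words with their reverses shows that $[a,b]^q$ is the trace of one monomial of degree 6 in $a-1$ and $b-1$. From this we find that the order of $[a,b]^q$ divides both 5 and 6. Hopf's formula then gives the main theorem of \cite{AKT1}, together with its version for the exterior square.

\begin{th36}
Let $G$ be a nilpotent group of class at most $5$ and of odd exponent, for example a finite $p$-group of class $5$ with $p$ odd. Then $\exp(G\wedge G)$ and $\exp(M(G))$ divide $\exp(G)$.
\end{th36}

Several of the ingredients are borrowed. Passing to the commutator subgroup of a central extension is standard, as in \cite{AKT2,VL2,XZ}. Maps whose linear extension kills a power of the augmentation ideal are the polynomial maps of I. B. S. Passi \cite{P}. Lemma \ref{L:delete} uses G. Higman's device of deleting variables, which is familiar from the Burnside problem \cite{VL0}. Lemma \ref{L:four} adapts the classical argument that groups of exponent 3 have class at most 3, a theorem of F. Levi and B. L. van der Waerden \cite{LW}. The inversion of both generators in Lemma \ref{L:key} is a special case of the power substitutions used in \cite{XZ}. We have not found the trace argument of Section 3 in the literature.

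\section{Preparatory Results}

Our conventions are those of \cite{AKT1}: ${}^gh=ghg^{-1}$, $[g,h]=ghg^{-1}h^{-1}$, and $[a,b,c]=[a,[b,c]]$, with longer commutators also right normed. We use freely that commutation makes $\bigoplus_i\gamma_i(G)/\gamma_{i+1}(G)$ a graded Lie ring generated in degree 1. If $G=F/R$ with $F$ free, then
\begin{equation}\label{E2}
\tag{2} M(G)\cong \frac{R\cap\gamma_2(F)}{[F,R]}\qquad\text{and}\qquad G\wedge G\cong\frac{\gamma_2(F)}{[F,R]}.
\end{equation}
The first isomorphism is Hopf's formula. The second, for which see \cite{E}, is needed only for the assertion about $G\wedge G$. The one other result we quote is the Hall--Petresco formula \cite[Section 6]{H}.

\begin{theorem}\label{T:HP}
Let $g_1,\dots,g_r$ be elements of a group $G$. There are elements $c_i\in\gamma_i(G)$, $i\geq1$, such that for all $n\geq 1$,
\[
g_1^n\cdots g_r^n=c_1^{\binom n1}c_2^{\binom n2}\cdots c_n^{\binom nn}.
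\]
\end{theorem}

For a suitable choice of the $g_j$, all the $c_i$ lie deep in the lower central series. Given elements $y_1,\dots,y_k$ and a subset $S\subseteq\{1,\dots,k\}$, let $y_S$ be the product of the $y_i$ with $i\in S$, in increasing order, and put $\epsilon(S)=(-1)^{k-|S|}$.

\begin{lemma}\label{L:delete}
Let $F$ be free on $y_1,\dots,y_k$. There are an ordering of the subsets $S$ and elements $c_i\in\gamma_i(F)\cap\gamma_k(F)$ such that for all $n\geq1$,
\begin{equation}\label{eq:delete}
\prod_S y_S^{\epsilon(S)n}=c_1^{\binom n1}c_2^{\binom n2}\cdots c_n^{\binom nn}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_i$ be the endomorphism of $F$ which kills $y_i$ and fixes the other generators. The $\delta_i$ are commuting idempotents. Put
\[
w_0=(y_1\cdots y_k)^n,\qquad w_i=w_{i-1}\,\delta_i(w_{i-1})^{-1}\quad(1\leq i\leq k).
\]
By induction, $w_i$ is killed by $\delta_1,\dots,\delta_i$, and it is the product of the $y_S^{\epsilon(S)n}$ with $S\supseteq\{i+1,\dots,k\}$, in an order independent of $n$. We take $w_k$ as the left side of \eqref{eq:delete}, and obtain $c_i\in\gamma_i(F)$ from Theorem \ref{T:HP}.

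Suppose that $w_k\in\gamma_j(F)$ with $j<k$. The endomorphism $\prod_i(1-\delta_i)$ of the abelian group $\gamma_j(F)/\gamma_{j+1}(F)$ is zero, because a commutator of weight $j$ in the generators omits some $y_i$. It also fixes the class of $w_k$, so $w_k\in\gamma_{j+1}(F)$. Hence the left side of \eqref{eq:delete} lies in $\gamma_k(F)$ for every $n$. Taking $n=1,2,\dots$ in turn gives $c_n\in\gamma_k(F)$.
\end{proof}

The only explicit expansion we need is the usual one in class 3.

\begin{lemma}\label{L:three}
In a group of class at most $3$, for all $n\geq1$,
\[
(xy)^n=[y,y,x]^{\binom n3}\,[x,y,x]^{2\binom n3+\binom n2}\,[y,x]^{\binom n2}\,x^ny^n.
\]
\end{lemma}

\begin{proof}
Put $c=[y,x]$, so that $[x,c]$ and $[y,c]$ are central. We have $[y^n,x]={}^{y^{n-1}}c\cdots{}^yc\,c=[y,c]^{\binom n2}c^n$, and hence
\[
x^ny^n\cdot xy=[y,c]^{\binom n2}[x,c]^{n^2}c^n\,x^{n+1}y^{n+1}.
\]
As $n^2=2\binom n2+n$, induction on $n$ gives the formula.
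\end{proof}

This expansion bounds the exponent of the fourth lower central factor.

\begin{lemma}\label{L:four}
Let $G$ be a group whose exponent divides the odd number $q$, and put $m=\binom q3$.
\begin{itemize}
\item[(i)] If $G$ has class at most $3$, then $[y,y,x]^m=1$ for all $x,y\in G$.
\item[(ii)] In general, $z^m\in\gamma_5(G)$ for all $z\in\gamma_4(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
\begin{itemize}
\item[$(i)$] Since $q\mid\binom q2$, Lemma \ref{L:three} gives $[y,y,x]^m[x,y,x]^{2m}=1$. Replacing $y$ by $y^{-1}$ gives $[y,y,x]^m[x,y,x]^{-2m}=1$. Multiply the two equations, and use that $G$ has odd exponent.

\item[$(ii)$] We may assume that $\gamma_5(G)=1$. Then $f(a,b,c,d)=[a,b,c,d]^m$ is multiplicative in each variable, and we must show that $f=1$. It is trivial when $c=d$. It is trivial when $b=c$, by $(i)$ for $G/\gamma_4(G)$. It is trivial when $a=b$, by $(i)$ for $\langle a,[c,d]\rangle$, which has class at most 3. So each transposition of adjacent variables inverts $f$, and the Jacobi identity gives
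\[
[[a,b],[c,d]]^m=f(a,b,c,d)\,f(b,a,c,d)^{-1}=f(a,b,c,d)^2.
\]
Exchanging the pairs $(a,b)$ and $(c,d)$ inverts the left side. Being an even permutation, it fixes the right side. Thus $f^4=1$, and so $f=1$.\qedhere
\end{itemize}
\end{proof}

\section{Nilpotency Class 5}

A central extension of a group of class 5 has class at most 6. Accordingly, in this section $q\geq3$ is odd, and $H$ is a group of class at most 6 in which every $q$-th power is central. We begin with the lower central series of $H$.

\begin{lemma}\label{L:top}
\begin{itemize}
\item[(i)] The group $\gamma_2(H)$ has odd exponent.
\item[(ii)] The exponent of $\gamma_6(H)$ divides both $q$ and $\binom q3$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\geq2$, $x\in H$ and $z\in\gamma_{i-1}(H)$, we have $[x,z]^q\equiv[x^q,z]=1$ modulo $\gamma_{i+1}(H)$. So the exponent of $\gamma_i(H)/\gamma_{i+1}(H)$ divides $q$. This proves $(i)$ and the first half of $(ii)$.

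The abelian group $\gamma_6(H)$ is generated by the elements $[x,y,z]$ with $x,y\in H$ and $z\in\gamma_4(H)$. Put $m=\binom q3$. Lemma \ref{L:four}, applied to $H/Z(H)$, gives $z^m\in\gamma_5(H)Z(H)$. Hence $[x,y,z]^m=[x,y,z^m]=1$.
\end{proof}

We now move to the group ring $\mathbb{Z}H$, with augmentation ideal $I$.

\begin{definition}\label{D:trace}
Let $t:\mathbb{Z}H\to Z(H)$ be the homomorphism of abelian groups with $t(x)=x^q$ for $x\in H$. We write its values additively. Conjugate elements of $H$ have the same $q$-th power, since that power is central. Therefore
\begin{equation}\label{eq:trace}
t(uv)=t(vu)\qquad\text{and}\qquad t(x^n)=n\,t(x)
\end{equation}
for all $u,v\in\mathbb{Z}H$, $x\in H$ and $n\in\mathbb{Z}$.
\end{definition}

The results so far control $t$ on high powers of $I$.

\begin{lemma}\label{L:degree}
We have $t(I^7)=0$, $t(I^6)\subseteq\gamma_6(H)$ and $5\,t(I^6)=0$.
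\end{lemma}

\begin{proof}
The ideal $I^k$ is additively spanned by the elements
\[
u=(x_1-1)\cdots(x_k-1)=\sum_S\epsilon(S)\,x_S\qquad(x_i\in H).
\]
Apply the homomorphism $y_i\mapsto x_i$ to \eqref{eq:delete} with $n=q$. The left side becomes $t(u)$, and the $c_i$ with $i\geq7$ become trivial. So $t(u)$ is a product of $\binom qi$-th powers of elements of $\gamma_k(H)$, with $1\leq i\leq6$. This proves the first two assertions.

For the third, we check that the odd number $\exp(\gamma_6(H))$ divides $5\binom qi$ for $1\leq i\leq 6$. By Lemma \ref{L:top} it divides $q$ and $\binom q3$. For $i=1,2,4,5$ use $q\mid i\binom qi$, and for $i=6$ use $20\binom q6=\binom q3\binom{q-3}3$.
\end{proof}

The following lemma is the key step. It rests on the fact that a short word in two letters is usually conjugate to its reverse.

\begin{lemma}\label{L:key}
Let $a,b\in H$, and put $A=a-1$ and $B=b-1$. Then
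\[
t([a,b])=t(ABA^2B^2).
\]
\end{lemma}

\begin{proof}
Let
\[
u=(a-1)(b-1)(a-2+a^{-1})(b-2+b^{-1}),
\]
and let $u'$ be the same expression with $a^{-1},b^{-1}$ in place of $a,b$. We have $a^{-1}-1\equiv-A$ modulo $I^2$ and $a-2+a^{-1}=a^{-1}A^2\equiv A^2$ modulo $I^3$, and likewise for $b$. So $u\equiv u'\equiv ABA^2B^2$ modulo $I^7$, and Lemma \ref{L:degree} gives
\[
t(u)+t(u')=2\,t(ABA^2B^2).
\]

On the other hand, multiply out $u=\sum\lambda_{ijkl}\,a^ib^ja^kb^l$, where $i,j\in\{0,1\}$ and $k,l\in\{-1,0,1\}$. The corresponding word $a^{-i}b^{-j}a^{-k}b^{-l}$ of $u'$ is the inverse of $b^la^kb^ja^i$. Hence, by \eqref{eq:trace},
\[
t(u)+t(u')=\sum\lambda_{ijkl}\bigl(t(a^ib^ja^kb^l)-t(b^la^kb^ja^i)\bigr).
\]
If one of $i,j,k,l$ is zero, both words in the summand are conjugate to $a^{i+k}b^{j+l}$. If $i=k$ or $j=l$, they are cyclic shifts of each other. In these cases the summand vanishes. Only $(i,j,k,l)=(1,1,-1,-1)$ remains, and its coefficient is 1. Thus
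\[
t(u)+t(u')=t(aba^{-1}b^{-1})-t(b^{-1}a^{-1}ba)=t([a,b])-t([b,a])=2\,t([a,b]).
\]
Both $t([a,b])$ and $t(ABA^2B^2)$ lie in $\gamma_2(H)$, which has odd exponent, so the factor 2 cancels.
\end{proof}

We can now bound the exponent of the commutator subgroup.

\begin{theorem}\label{T:six}
Let $q\geq 3$ be odd, and let $H$ be a nilpotent group of class at most $6$ in which every $q$-th power is central. Then $\exp(\gamma_2(H))\mid q$.
\end{theorem}

\begin{proof}
Let $a,b\in H$, and put $c=[a,b]$, $A=a-1$ and $B=b-1$. Lemmas \ref{L:degree} and \ref{L:key} give $5\,t(c)=0$.

By \eqref{eq:trace}, $t((c-1)^3)=(3-6+3)\,t(c)=0$. Since $c-1=(AB-BA)a^{-1}b^{-1}$, we have $(c-1)^3\equiv(AB-BA)^3$ modulo $I^7$. Expand this cube and apply $t$. The terms $(AB)^3$ and $-(BA)^3$ cancel. Of the other six, three are cyclic shifts of $ABA^2B^2$, and three are negatives of cyclic shifts of $BAB^2A^2$. So Lemma \ref{L:key} gives
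\[
0=3\,t(ABA^2B^2)-3\,t(BAB^2A^2)=3\,t([a,b])-3\,t([b,a])=6\,t(c).
\]
Hence $t(c)=0$. In other words, $[a,b]^q=1$ for all $a,b\in H$.

Finally, let $x,y\in\gamma_2(H)$, and apply Lemma \ref{L:three} with $n=q$ in the group $\gamma_2(H)$, which has class at most 3. The commutators $[y,y,x]$ and $[x,y,x]$ lie in $\gamma_6(H)$, we have just shown that $[y,x]^q=1$, and $q\mid\binom q2$. By Lemma \ref{L:top}, the formula reduces to $(xy)^q=x^qy^q$. So the $q$-th power map is an endomorphism of $\gamma_2(H)$ which kills a generating set, and it is therefore trivial.
\end{proof}

The main theorem follows.

\begin{theorem}\label{T:main}
Let $G$ be a nilpotent group of class at most $5$ and of odd exponent, for example a finite $p$-group of class $5$ with $p$ odd. Then $\exp(G\wedge G)$ and $\exp(M(G))$ divide $\exp(G)$.
\end{theorem}

\begin{proof}
We may assume that $q=\exp(G)\geq3$. Write $G=F/R$ with $F$ free, and put $H=F/[F,R]$. The subgroup $R/[F,R]$ is central in $H$, with quotient $G$. So $H$ has class at most 6 and its $q$-th powers are central. By Theorem \ref{T:six}, $\exp(\gamma_2(H))\mid q$. By \eqref{E2}, $\gamma_2(H)$ is isomorphic to $G\wedge G$ and contains a copy of $M(G)$.
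\end{proof}

Table I compares this proof with the earlier proofs of the class 5 theorem.

\begin{center}
\textbf{Table I}

\medskip
\small
\begin{tabular}{|m{5em}|m{5.5em}|m{8.5em}|m{12em}|}
\hline
Proof & Cases & Explicit power expansions & Main further input\\
\hline
\cite{AKT1} & $p=3$, $p=5$, $p\geq7$ & to weight 6, in $G\wedge G$ & identities for tensor squares, regular $p$-groups, the exponent 3 case\\
\hline
\cite{AKT2,AKT3} & $p=3$, $p\geq5$ & to weight 5 for $p=3$; to weight $p+1$ in \cite{AKT2} & Hall's collection formula, regular and powerful $p$-groups, the exponent 3 case\\
\hline
This paper & one & to weight 3 & the Hall--Petresco formula\\
\hline
\end{tabular}
\end{center}

\end{document}
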